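# Universal functors and Poisson boundaries for arbitrary rigid C\*-tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neshveyev and Yamashita proved that if a rigid C\*-tensor category carries an ergodic measure, then its Poisson boundary is the universal unitary tensor functor defining the amenable dimension function. We remove the ergodicity hypothesis. For every rigid C\*-tensor category with countably many simple objects, we construct a universal functor into a simple C\*-tensor category, possibly with nonsimple unit, in which given generators attain the spectral lower bound on dimension. Its target is weak\*-dense in the Poisson boundary of a symmetric, fully supported measure. The target has simple unit exactly when the fusion ring has an amenable dimension function. In particular, weak amenability depends only on the fusion rules.

## 1. Introduction

Throughout, $\mathcal C$ is a strict rigid C\*-tensor category with simple unit $\mathbf 1$, direct sums and subobjects. The set $I$ of classes of simple objects is at most countable, and we identify each class with a representative. These are the standing assumptions of [NY]. Let $d$ be the intrinsic dimension, put $N_{sU}^t=\dim\mathcal C(t,s\otimes U)$, and define $\Gamma_U$ on $\ell^2(I)$ by
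$$(\Gamma_U\xi)(s)=\sum_tN_{sU}^t\,\xi(t).$$
Then $\Gamma_U^*=\Gamma_{\bar U}$.

A *dimension function* is a character $d'$ of the fusion ring with $d'(s)=d'(\bar s)>0$. It satisfies $d'(U)\ge\|\Gamma_U\|$, and it is *amenable* if equality always holds. A *$d'$-invariant mean* is a state on $\ell^\infty(I)$ invariant under all the operators
$$(Q^{d'}_Uf)(s)=\sum_tN_{sU}^t\frac{d'(t)}{d'(s)d'(U)}f(t).$$
Following Hiai and Izumi [HI], $\mathcal C$ is *weakly amenable* if there is a $d$-invariant mean. A probability measure $\mu$ on $I$ is *ergodic* if its categorical Poisson boundary $\mathcal P_\mu$, recalled in §2, has simple unit.

### Previous results

* An ergodic measure exists if and only if $\mathcal C$ is weakly amenable. This is due to Hayashi and Yamagami [HY, Theorem 2.5]; see [NY, Proposition 2.3].
* Neshveyev and Yamashita [NY, Theorems 4.1 and 5.1] proved the following for ergodic $\mu$. Every object $U$ has dimension $\|\Gamma_U\|$ in $\mathcal P_\mu$, and $\mathcal C\to\mathcal P_\mu$ is universal among unitary tensor functors with this property into categories with simple unit.
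* Habbestad, Hataishi and Neshveyev [HHN] extended this boundary to all compact quantum groups with weakly amenable quantum dimension, without countability, and identified it with the Furstenberg–Hamana boundary. They defined the latter, as an injective envelope, for every $\mathcal C$.

To our knowledge, both the dimension formula and the universal property have been known only under weak amenability. Nor was it known whether the existence of an amenable dimension function is enough for them.

### New results

An *extension* of $\mathcal C$ is a strict C\*-tensor category $\mathcal A$ with the same objects as $\mathcal C$, containing $\mathcal C$ as a C\*-tensor subcategory. It need not have subobjects, and $\mathcal A(\mathbf 1)$ need not be $\mathbb C$. A *homomorphism* of extensions is a strict unitary tensor functor that is the identity on $\mathcal C$. A unitary tensor functor $F$ into a nonzero category gives the extension $\mathcal A(U,V)=\operatorname{Hom}(FU,FV)$. After subobjects are added, homomorphisms correspond to factorizations of functors, as in [NY, §1.2]. We regard $\mathcal P_\mu$ as an extension.

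An *ideal* is a family of closed subspaces of the morphism spaces, stable under composition and tensor product with arbitrary morphisms on either side. An extension is *simple* if it has no nonzero proper ideal. Every extension with simple unit is simple.

**Theorem A.** *Let $U\neq0$ be an object. In every extension, every solution of the conjugate equations for $U$ satisfies $\|R\|\,\|\bar R\|\ge\|\Gamma_U\|$. Equality is attained in $\mathcal P_\mu$ for every probability measure $\mu$.*

Fix standard solutions $R_U:\mathbf 1\to\bar U\otimes U$ and $\bar R_U:\mathbf 1\to U\otimes\bar U$ in $\mathcal C$. For $x\in\mathcal A(U)$ define elements of $\mathcal A(\mathbf 1)$ by
$$\mathsf r_U(x)=\bar R_U^*(x\otimes\iota)\bar R_U,\qquad \mathsf l_U(x)=R_U^*(\iota\otimes x)R_U .$$
By uniqueness of duals, the solutions for $(U,\bar U)$ in $\mathcal A$ are $R=(\iota\otimes (T^{*})^{-1})R_U$ and $\bar R=(T\otimes\iota)\bar R_U$, with $T\in\mathcal A(U)$ invertible. Up to unitaries they are parametrized by $a=T^*T$, and
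$$\bar R^*\bar R=\mathsf r_U(a),\qquad R^*R=\mathsf l_U(a^{-1}).$$

A *weight* $w$ is a nonempty, at most countable family of nonzero objects $U_i$ and numbers $w_i>0$, such that $\sum_iw_id(U_i)<\infty$ and the $U_i$ and $\bar U_i$ generate $\mathcal C$. Put
$$\Gamma_w=\sum_iw_i(\Gamma_{U_i}+\Gamma_{\bar U_i}),\qquad\lambda=\|\Gamma_w\|.$$
A family $a=(a_i)$ of positive invertible elements $a_i\in\mathcal A(U_i)$ is *optimal* if
$$\sum_iw_i\big(\mathsf r_{U_i}(a_i)+\mathsf l_{U_i}(a_i^{-1})\big)\le\lambda 1. \tag{1.1}$$
Such inequalities are understood for all finite partial sums. No constant smaller than $\lambda$ is possible (Lemma 4.2). We write $\mathcal C[a]$ for the norm-closed subextension generated by $a$.

**Theorem B (main theorem).** *For every $\mathcal C$ and every weight $w$ there is a symmetric probability measure $\mu$ with support $I$ such that the following hold.*

1. *$\mathcal P_\mu$ contains exactly one optimal family $\rho$. Put $\mathcal U_w=\mathcal C[\rho]$.*
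2. *$\mathcal U_w$ is simple, and its morphism spaces are weak\*-dense in those of $\mathcal P_\mu$.*
3. *If a simple extension $\mathcal A$ contains an optimal family, then this family is unique, and there is exactly one homomorphism $\mathcal U_w\to\mathcal A$.*
4. *If $a$ is an optimal family in an arbitrary extension, there is a unique homomorphism $\mathcal C[a]\to\mathcal U_w$ with $a_i\mapsto\rho_i$.*

For example, let $w$ consist of one self-dual generator $U$. Then $\mathcal U_w$ is the universal simple extension in which $U$ has a solution with $\|R\|\,\|\bar R\|=\|\Gamma_U\|$ (Remark 4.5).

**Theorem C.** *The following are equivalent.*

* (a) *$\mathcal C$ is weakly amenable.*
* (b) *$\mathcal U_w$ has simple unit for some, equivalently every, weight $w$.*
* (c) *There is an extension with simple unit in which every $U$ has dimension $\|\Gamma_U\|$.*
* (d) *The fusion ring of $\mathcal C$ has an amenable dimension function.*
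* (e) *Some dimension function on the fusion ring has an invariant mean.*

*In this case $\mathcal U_w\cong\mathcal P_\nu$ for every weight $w$ and every ergodic measure $\nu$.*

Theorems A–C contain the theorem of [NY] quoted above (Remark 6.2), and their proofs do not use it. They also show that the universal functor of [NY] exists as soon as the obviously necessary condition (d) holds. Since (d) involves only the fusion rules, so does weak amenability. We do not address the question in [NY, §5] about fusion algebras of noncategorical origin.

**Sources of the methods.** Poisson transforms come from [Iz], [NY] and [HHN]. The use of equality in Jensen's inequality to obtain multiplicativity comes from [NY]. The lacunary mixture in §5 is modelled on the construction of Kaimanovich–Vershik [KV] and Rosenblatt [Ro]. For groups, related limits of measures on the group are studied by Sayag and Shalom [SS]. The main new steps are Lemma 4.2, Lemma 5.1 and Proposition 6.1.

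## 2. Preliminaries

### Traces

The maps $\mathsf r_U$ and $\mathsf l_U$ are positive and independent of the chosen standard solutions. On $\mathcal C(U)$ both equal the categorical trace $\operatorname{Tr}_U$, normalized by $\operatorname{Tr}_U(\iota)=d(U)$. The usual properties of standard solutions [LR] give
$$\mathsf r_U(Sx)=\mathsf r_V(xS)\qquad(x\in\mathcal A(U,V),\ S\in\mathcal C(V,U)), \tag{2.1}$$
and, in terms of partial traces,
$$\mathsf r_{U\otimes V}=\mathsf r_U\circ(\iota\otimes\mathsf r_V),\qquad \mathsf l_{U\otimes V}=\mathsf l_V\circ(\mathsf l_U\otimes\iota). \tag{2.2}$$
For $x\ge0$ we have $x^{1/2}=(\iota\otimes R_U^*)\big(((x^{1/2}\otimes\iota)\bar R_U)\otimes\iota\big)$. This identity and its mirror image give
$$\|x\|\le d(U)\|\mathsf r_U(x)\|,\qquad\|x\|\le d(U)\|\mathsf l_U(x)\|. \tag{2.3}$$
Hence every nonzero ideal meets $\mathcal A(\mathbf 1)$ nontrivially, so a simple unit implies simplicity. Likewise a proper ideal meets $\mathcal C$ trivially, so the quotient by it is again an extension.

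### $\mathcal C$-maps

A *$\mathcal C$-map* $\Phi:\mathcal A\to\mathcal B$ between extensions is a family of linear maps $\mathcal A(U,V)\to\mathcal B(U,V)$, unital and positive on endomorphism algebras, such that
$$\Phi(SxT)=S\Phi(x)T\quad(S,T\text{ in }\mathcal C),\qquad\Phi(\iota_X\otimes x\otimes\iota_Y)=\iota_X\otimes\Phi(x)\otimes\iota_Y .$$
Such maps commute with $\mathsf r$ and $\mathsf l$. Using direct sums, one sees that they are completely positive, $*$-preserving and contractive.

The multiplicative domain of $\Phi$ is stable under tensoring with identities. It is therefore a subextension, and $\Phi$ is a homomorphism on it. We use the following fact about unital completely positive maps ([Ch] and [NY, Lemma 4.9]).

**(J)** *If $a$ is positive and invertible, then $\Phi(a^{-1})\ge\Phi(a)^{-1}$. If equality holds, then $a$ is in the multiplicative domain of $\Phi$.*

**Lemma 2.1.** *A $\mathcal C$-map $\Phi$ defined on a simple extension is faithful.*

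*Proof.* The spaces $J=\{x:\Phi(x^*x)=0\}$ are closed. They are stable under left composition, under right composition with morphisms of $\mathcal C$, and under tensoring with identities. For $x:U\to V$ and $z:W\to U$, the conjugate equations give
$$xz=\big(\iota_V\otimes R_U^*(\iota_{\bar U}\otimes z)\big)\,(x\otimes\iota_{\bar U}\otimes\iota_W)\,(\bar R_U\otimes\iota_W).$$
So $J$ is also stable under arbitrary right composition. It is thus a proper ideal, hence zero. ∎

### Poisson boundaries

We recall the construction of [NY, §2]. Let $\hat{\mathcal C}(U,V)$ be the space of bounded natural transformations $\eta=(\eta_X:X\otimes U\to X\otimes V)_X$. With pointwise composition and
$$(\eta\otimes\iota_Y)_X=\eta_X\otimes\iota_Y,\qquad(\iota_Y\otimes\eta)_X=\eta_{X\otimes Y},$$
this is an extension, and $\hat{\mathcal C}(\mathbf 1)=\ell^\infty(I)$. A probability measure $\mu$ defines a normal $\mathcal C$-map of $\hat{\mathcal C}$ by
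$$P_\mu(\eta)_X=\sum_s\frac{\mu(s)}{d(s)}(\operatorname{Tr}_s\otimes\iota)(\eta_{s\otimes X}).$$
The extension $\mathcal P_\mu$ consists of the fixed points of $P_\mu$, with composition $\lim_nP_\mu^n(\eta\eta')$. Its norm, order and weak\* topology are inherited from $\hat{\mathcal C}$.

The inclusion $j_\mu:\mathcal P_\mu\to\hat{\mathcal C}$ is a $\mathcal C$-map. An ultrafilter limit of the Cesàro means of $P_\mu$ gives a $\mathcal C$-map $\mathbb E_\mu:\hat{\mathcal C}\to\mathcal P_\mu$ [NY, Proposition 6.2].

For $\eta\in\hat{\mathcal C}(U,V)$, let $\eta_{st}:\mathcal C(t,s\otimes U)\to\mathcal C(t,s\otimes V)$ be composition with $\eta_s$. This identifies $\hat{\mathcal C}(U)$ with the $\ell^\infty$-sum over $(s,t)$ of the matrix algebras of size $N_{sU}^t$. Writing $\operatorname{tr}$ for the unnormalized matrix trace, we have
$$\mathsf r_U(\eta)(s)=\sum_t\frac{d(t)}{d(s)}\operatorname{tr}\eta_{st},\qquad \mathsf l_U(\eta)(t)=\sum_s\frac{d(s)}{d(t)}\operatorname{tr}\eta_{st}. \tag{2.4}$$
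Indeed, the first expression is $d(s)^{-1}\operatorname{Tr}_{s\otimes U}(\eta_s)$. For the second, decompose $t\otimes\bar U$ by isometries $v:s\to t\otimes\bar U$. By naturality,
$$\mathsf l_U(\eta)_t=\sum_v\tilde v^*\eta_s\tilde v,\qquad\tilde v=(v^*\otimes\iota_U)(\iota_t\otimes R_U).$$
For fixed $s$, the $\tilde v$ form an orthogonal basis of $\mathcal C(t,s\otimes U)$ with $\tilde v^*\tilde v=d(s)/d(t)$.

The next lemma is the Poisson transform of [NY, §4] with a state inserted; compare [HHN].

**Lemma 2.2.** *For each state $\phi$ on $\mathcal A(\mathbf 1)$ there is a unique $\mathcal C$-map $\Theta_\phi:\mathcal A\to\hat{\mathcal C}$ with $\Theta_\phi(f)_{\mathbf 1}=\phi(f)$ for $f\in\mathcal A(\mathbf 1)$.*

*Proof.* For $x\in\mathcal A(U,V)$ define $E(x)\in\mathcal C(U,V)$ by
$$\operatorname{Tr}_U(SE(x))=\phi(\mathsf r_U(Sx))\qquad(S\in\mathcal C(V,U)).$$
The map $E$ is the identity on $\mathcal C$. By (2.1) it is $\mathcal C$-bimodular and positive, hence contractive. By (2.2), $E(x\otimes\iota_Y)=E(x)\otimes\iota_Y$. Therefore $\Theta_\phi(x)_X=E(\iota_X\otimes x)$ defines a $\mathcal C$-map.

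If $\Theta$ is any such map, then $\operatorname{Tr}_U(S\Theta(x)_{\mathbf 1})=\Theta(\mathsf r_U(Sx))_{\mathbf 1}$, so $\Theta(x)_{\mathbf 1}=E(x)$. Since $\Theta(x)_X=\Theta(\iota_X\otimes x)_{\mathbf 1}$, uniqueness follows. ∎

## 3. Proof of Theorem A

*Lower bound.* Let $a\in\mathcal A(U)$ correspond to $(R,\bar R)$, and put $x=\Theta_\phi(a)$ for some state $\phi$. By (J), $\mathsf r_U(x)\le\|\bar R\|^2$ and $\mathsf l_U(x^{-1})\le\|R\|^2$. We also have $N_{sU}^t\le(\operatorname{tr}x_{st})^{1/2}(\operatorname{tr}x_{st}^{-1})^{1/2}$. For nonnegative unit vectors $\xi,\zeta\in\ell^2(I)$, Cauchy–Schwarz and (2.4) give
$$\sum_{s,t}N_{sU}^t\xi(s)\zeta(t)\le\Big(\sum_s\xi(s)^2\mathsf r_U(x)(s)\Big)^{1/2}\Big(\sum_t\zeta(t)^2\mathsf l_U(x^{-1})(t)\Big)^{1/2}\le\|R\|\,\|\bar R\|.$$

*Attainment.* We use the classical converse of the Schur test. Let $c>\|\Gamma_U\|$. Apply the Neumann series of
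$$\Big(c-\begin{pmatrix}0&\Gamma_U\\ \Gamma_U^*&0\end{pmatrix}\Big)^{-1}$$
to a strictly positive vector. This gives strictly positive $p,q\in\ell^2(I)$ with $\Gamma_Uq\le cp$ and $\Gamma_U^*p\le cq$. For $N_{sU}^t\ne0$, let $x_{st}$ be the scalar
$$x_{st}=\frac{q(t)d(s)}{p(s)d(t)}.$$
Then $x_{st}^{\pm1}\le c\,d(U)$, and (2.4) gives $\mathsf r_U(x)\le c$ and $\mathsf l_U(x^{-1})\le c$.

Let $c$ decrease to $\|\Gamma_U\|$ along a sequence for which every $x_{st}$ converges. The sums in (2.4) are finite. So the limit is a positive invertible $x\in\hat{\mathcal C}(U)$ with $\mathsf r_U(x)\le\|\Gamma_U\|$ and $\mathsf l_U(x^{-1})\le\|\Gamma_U\|$. By (J), $a=\mathbb E_\mu(x)$ satisfies the same two inequalities in $\mathcal P_\mu$. ∎

## 4. The universal extension

Fix a weight $w$.

**Lemma 4.1.** *There are strictly positive unit vectors $\xi_n\in\ell^2(I)$ such that*
$$\xi_n(\bar s)=\xi_n(s),\qquad\Gamma_w\xi_n\le(\lambda+\tfrac1n)\xi_n,\qquad\langle\Gamma_w\xi_n,\xi_n\rangle\to\lambda .$$

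*Proof.* Let $\xi_n$ be the normalization of $f_n(\Gamma_w)\delta_{\mathbf 1}$, where
$$f_n(x)=\frac{(\lambda+x)^n}{\lambda+\frac1n-x}.$$
The vector $\Gamma_w^k\delta_{\mathbf 1}$ is the coefficient vector of the $k$-th power of the self-conjugate element $\sum_iw_i([U_i]+[\bar U_i])$. All Taylor coefficients of $f_n$ are positive, and the weight is generating. So $\xi_n$ is symmetric and strictly positive. The inequality holds because $(\lambda+\Gamma_w)^n\delta_{\mathbf 1}\ge0$.

The self-adjoint operator $\Gamma_w$ has nonnegative entries, so $\lambda$ lies in its spectrum. The vector $\delta_{\mathbf 1}$ is cyclic for the left multiplication operators of the fusion ring, and these commute with $\Gamma_w$. Hence $\lambda$ lies in the support of the spectral measure $\sigma$ of $\delta_{\mathbf 1}$. Since $f_n$ is nonnegative and increasing on $[-\lambda,\lambda]$, for $0<\varepsilon<\lambda$ the spectral measure of $\xi_n$ gives $[-\lambda,\lambda-\varepsilon]$ mass at most
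$$\frac{f_n(\lambda-\varepsilon)^2}{f_n(\lambda-\varepsilon/2)^2\,\sigma([\lambda-\varepsilon/2,\lambda])}.$$
This tends to $0$, which proves the last assertion. ∎

### Multiplicative cocycles

Let $h:I\to(0,\infty)$ be such that, for each $U$, the ratios $h(t)/h(s)$ with $N_{sU}^t\ne0$ are bounded above and away from zero. Every dimension function has this property. Regard $\kappa=h/d$ as a natural automorphism of the identity functor of $\mathcal C$. Define $\rho_U^h\in\hat{\mathcal C}(U)$ by
$$(\rho^h_U)_X=(\kappa_X^{-1}\otimes\iota_U)\,\kappa_{X\otimes U},\qquad\text{that is,}\qquad(\rho^h_U)_{st}=\frac{h(t)d(s)}{h(s)d(t)} .$$
This element is positive, invertible and central. It satisfies
$$\rho^h_{\mathbf 1}=1,\qquad\rho^h_{U\otimes V}=\rho^h_U\otimes\rho^h_V,\qquad S\rho^h_U=\rho^h_VS\quad(S\in\mathcal C(U,V)), \tag{4.1}$$
and by (2.4),
$$\mathsf r_U(\rho^h_U)=\frac{\Gamma_Uh}{h},\qquad\mathsf l_U\big((\rho^h_U)^{-1}\big)=\frac{\Gamma_{\bar U}h}{h}. \tag{4.2}$$

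By Lemma 4.1, $w_i\xi_n(t)\le(\lambda+1)\xi_n(s)$ whenever $t$ occurs in $s\otimes U_i$ or $s\otimes\bar U_i$. Since these objects generate, we may take $h=\xi_n$. Moreover, for each $U$, the elements $\rho_{U,n}:=\rho_U^{\xi_n}$ and their inverses are bounded uniformly in $n$.

Let $m_n$ be the probability measure $\xi_n^2$. For $x\in\hat{\mathcal C}(U)$ put
$$\tau_n(x)=\sum_{s,t}\xi_n(s)\xi_n(t)\operatorname{tr}x_{st}.$$
This is a positive normal trace with $\tau_n(\iota_U)=\langle\Gamma_U\xi_n,\xi_n\rangle\le d(U)$. It satisfies $\tau_n(x^*x)=\tau_n(xx^*)$ for all $x\in\hat{\mathcal C}(U,V)$. By (2.4),
$$m_n(\mathsf r_U(x))=\tau_n(\rho_{U,n}^{-1}x),\qquad m_n(\mathsf l_U(x))=\tau_n(\rho_{U,n}x). \tag{4.3}$$

### The construction

Bounded sequences in $\hat{\mathcal C}$ form an extension. Let $\mathcal N$ consist of the bounded sequences $(x_n)$ with $\tau_n(x_n^*x_n)\to0$. It is closed, and it is stable under adjoints and composition.

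By (4.3) and the uniform bounds on $\rho_{U,n}^{\pm1}$, we may replace $\tau_n$ in this definition by either $m_n\circ\mathsf r$ or $m_n\circ\mathsf l$. Since $\mathsf r(z\otimes\iota_Y)=d(Y)\mathsf r(z)$ and $\mathsf l(\iota_Y\otimes z)=d(Y)\mathsf l(z)$, it follows that $\mathcal N$ is an ideal. It is proper because $\tau_n(\iota_{\mathbf 1})=1$.

Let $\mathcal M$ be the quotient extension. Let $\rho_U\in\mathcal M(U)$ be the class of $(\rho_{U,n})_n$, and put $\rho_i=\rho_{U_i}$. By (4.2) and Lemma 4.1, the family $\rho=(\rho_i)$ is optimal. Define
$$\mathcal U=\mathcal C[\rho]\subset\mathcal M .$$

Every $\rho_U$ belongs to $\mathcal U$. Indeed, by (4.1) the class of objects with this property is closed under tensor products, direct sums and subobjects. It is closed under duals because $(\rho_U\otimes\rho_{\bar U})\bar R_U=\bar R_U$, which gives
$$\rho_{\bar U}=(R_U^*\otimes\iota)(\iota\otimes\rho_U^{-1}\otimes\iota)(\iota\otimes\bar R_U).$$

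### Rigidity

An *admissible pair* in an extension $\mathcal A$ consists of families of positive invertible elements $x_i,y_i\in\mathcal A(U_i)$ with
$$y_i\ge x_i^{-1},\qquad\sum_iw_i\big(\mathsf r_{U_i}(x_i)+\mathsf l_{U_i}(y_i)\big)\le\lambda1.$$
Thus $a$ is optimal exactly when $(a,a^{-1})$ is admissible. By (J), $\mathcal C$-maps preserve admissible pairs and optimal families. Admissible pairs form a convex set, by operator convexity of the inverse. By (2.3),
$$\|x_i\|,\ \|x_i^{-1}\|,\ \|y_i\|\le\lambda d(U_i)/w_i. \tag{4.4}$$

**Lemma 4.2.** *For each $n$, let $(x_{i,n},y_{i,n})_i$ be any admissible pair in $\hat{\mathcal C}$. Then for each $i$, the sequences $(x_{i,n})_n$ and $(y_{i,n})_n$ represent $\rho_i$ and $\rho_i^{-1}$ in $\mathcal M$. Moreover, (1.1) cannot hold in any extension with a constant smaller than $\lambda$.*

*Proof.* The sequences are bounded by (4.4). Since $\rho_{U_i,n}$ is central, $z_{i,n}=\rho_{U_i,n}^{-1}x_{i,n}$ is positive and invertible. Apply $m_n$ to the defining inequality and use (4.3):
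$$\lambda\ge\sum_iw_i\,\tau_n\big(z_{i,n}+z_{i,n}^{-1}+\rho_{U_i,n}(y_{i,n}-x_{i,n}^{-1})\big).$$
Subtract $\sum_i2w_i\tau_n(\iota_{U_i})=\langle\Gamma_w\xi_n,\xi_n\rangle$ from both sides to get
$$\lambda-\langle\Gamma_w\xi_n,\xi_n\rangle\ge\sum_iw_i\Big[\tau_n\big((z_{i,n}^{1/2}-z_{i,n}^{-1/2})^2\big)+\tau_n\big(\rho_{U_i,n}(y_{i,n}-x_{i,n}^{-1})\big)\Big].$$
Every term on the right is nonnegative, and the left side tends to $0$. So the classes in $\mathcal M$ satisfy $z_i=1$ and $y_i=x_i^{-1}$, as claimed.

Suppose (1.1) holds with a constant $c$. The same computation for $(\Theta_\phi(a_i),\Theta_\phi(a_i^{-1}))$ gives $c\ge\langle\Gamma_w\xi_n,\xi_n\rangle$ for all $n$, so $c\ge\lambda$. ∎

**Corollary 4.3.** *Let $\Psi_n:\mathcal A\to\hat{\mathcal C}$ be any $\mathcal C$-maps, and let $\Psi:\mathcal A\to\mathcal M$ send $x$ to the class of $(\Psi_n(x))_n$. For every optimal family $a$ in $\mathcal A$, the multiplicative domain of $\Psi$ contains $\mathcal C[a]$, and $\Psi(a_i)=\rho_i$. In particular, if $\mathcal A=\mathcal U$, then $\Psi$ is the inclusion $\mathcal U\subset\mathcal M$.*

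*Proof.* The map $\Psi$ is a $\mathcal C$-map, and Lemma 4.2 gives $\Psi(a_i^{\pm1})=\rho_i^{\pm1}$. Now apply (J). ∎

**Proposition 4.4.** *The extension $\mathcal U$ is simple, and $(\mathcal U,\rho)$ has properties (3) and (4) of Theorem B.*

*Proof.* Let $a$ be optimal in $\mathcal A$. Corollary 4.3, with $\Psi_n=\Theta_\phi$, gives a homomorphism $\Psi:\mathcal C[a]\to\mathcal U$ with $a_i\mapsto\rho_i$. It is unique and surjective because these families generate. This proves (4).

Let $J$ be a proper ideal of $\mathcal U$. The image of $\rho$ in $\mathcal U/J$ is optimal and generating. By (4), the quotient map has a left inverse, so $J=0$.

Now suppose $\mathcal A$ is simple. By Lemma 2.1, $\Psi:\mathcal A\to\mathcal M$ is faithful, hence injective on its multiplicative domain. This domain contains every optimal family, and $\Psi$ sends each of them to $\rho$. So the optimal family $a$ is unique, and $\Psi:\mathcal C[a]\to\mathcal U$ is an isomorphism. Its inverse is a homomorphism $\mathcal U\to\mathcal A$. Any homomorphism $\mathcal U\to\mathcal A$ sends $\rho$ to an optimal family, hence to $a$, and is determined by this. ∎

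**Remark 4.5.** Let $w$ consist of one self-dual generator $U$ with coefficient $1$, so that $\lambda=2\|\Gamma_U\|$. A solution with $\|R\|\,\|\bar R\|=\|\Gamma_U\|$ can be rescaled so that $\|R\|=\|\bar R\|$, and it then gives an optimal element. In $\mathcal U$, (4.2) gives $\mathsf r_U(\rho_U)=\mathsf l_U(\rho_U^{-1})\le\|\Gamma_U\|$, so $\mathcal U$ itself contains such a solution. This justifies the sentence after Theorem B.

## 5. Realization as a Poisson boundary

We first derive two uniform estimates from Lemma 4.2.

**Lemma 5.1.** *Let $\omega$ be a normal functional on $\hat{\mathcal C}(U)$. As $n\to\infty$, the following hold.*

(a) *If $U=U_i$, then*
$$A_{i,n}(\omega):=\sup_{(x,y)}\big|\omega P_{m_n}(y_i-x_i^{-1})\big|\to0,$$
*where $(x,y)$ runs over the admissible pairs in $\hat{\mathcal C}$.*

(b) *For any $U$,*
$$B_n(\omega):=\sup_\Psi\big(\|\omega P_{m_n}\|-\|\omega P_{m_n}\Psi\|\big)\to0,$$
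*where $\Psi$ runs over the $\mathcal C$-maps $\mathcal U\to\hat{\mathcal C}$.*

*Proof.* Both quantities are Lipschitz in $\omega$, uniformly in $n$; for the first, use (4.4). So we may assume that $\omega$ is supported on finitely many simple objects. Then $\omega(\eta)=\operatorname{Tr}_{Y\otimes U}(S\eta_Y)$ for some object $Y$ and some $S\in\mathcal C(Y\otimes U)$.

The map $P_{m_n}$ is a $\mathcal C$-map with $P_{m_n}(f)_{\mathbf 1}=m_n(f)$. Together with (4.3) and (2.2), this gives
$$\begin{aligned}\omega P_{m_n}(\eta)&=m_n\big(\mathsf r_{Y\otimes U}(S(\iota_Y\otimes\eta))\big)\\&=m_n\big(\mathsf l_{Y\otimes U}(\rho_{Y\otimes U,n}^{-2}S(\iota_Y\otimes\eta))\big)=\tau_n(D_n\eta),\end{aligned}$$
where
$$D_n=\rho_{U,n}\,(\mathsf l_Y\otimes\iota)\big(\rho_{Y\otimes U,n}^{-2}S\big).$$
The sequence $(D_n)$ is bounded. The key point is that its class $D$ belongs to $\mathcal U(U)$. Note also that $\tau_n(D_nz_n)\to0$ for every $(z_n)\in\mathcal N$, by Cauchy–Schwarz.

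(a) For each $n$, choose an admissible pair within $1/n$ of the supremum. By Lemma 4.2, $(y_{i,n}-x_{i,n}^{-1})_n$ lies in $\mathcal N$. The claim follows.

(b) For each $n$, choose $\Psi_n$ within $1/n$ of the supremum. Fix $\varepsilon>0$, and consider the contractions
$$u=(D^*D+\varepsilon^2)^{-1/2}D^*\in\mathcal U(U),\qquad u_n=(D_n^*D_n+\varepsilon^2)^{-1/2}D_n^*\in\hat{\mathcal C}(U).$$
The sequence $(u_n)$ represents $u$. By Corollary 4.3, so does $(\Psi_n(u))$. We have $u_nD_n\ge|D_n|-\varepsilon$ and $\|\omega P_{m_n}\|=\tau_n(|D_n|)$. Hence
$$\|\omega P_{m_n}\Psi_n\|\ge|\tau_n(D_n\Psi_n(u))|\ge\tau_n(u_nD_n)-o(1)\ge\|\omega P_{m_n}\|-\varepsilon d(U)-o(1).$$
Since $\varepsilon$ is arbitrary, (b) follows. ∎

### Proof of Theorem B

**Step 1: the measure.** For each $i$, fix a faithful normal state $\varphi_i$ on $\hat{\mathcal C}(U_i)$. We take the indices $i$ to be positive integers. Choose one object $U$ in each of the countably many isomorphism classes, and a countable dense subset of the predual of each $\hat{\mathcal C}(U)$. List all these functionals as $\omega_1,\omega_2,\dots$.

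For $k\geq 1$ put $\beta_k=1/k!$ and $\alpha_k=\beta_k-\beta_{k+1}$. We choose integers $n_k$ inductively. Given $n_1,\dots,n_{k-1}$, put
$$G_k=\beta_k\Big(1-\sum_{l<k}\alpha_lP_{m_{n_l}}\Big)^{-1}.$$
Since $\sum_{l<k}\alpha_l=1-\beta_k$, the Neumann series shows that $G_k$ is normal, unital and completely positive. By Lemma 5.1 we can choose $n_k$ so that
$$A_{i,n_k}(\varphi_iG_k)\le1/k,\qquad B_{n_k}(\omega_lG_k)\le1/k\qquad(i,l\le k). \tag{5.1}$$

Let $\mu=\sum_k\alpha_km_{n_k}$. This is a symmetric probability measure with support $I$. Write $j=j_\mu$ and $H_k=G_kP_{m_{n_k}}$. If $P_\mu\eta=\eta$, then
$$\eta=G_k\Big(\beta_k^{-1}\sum_{l\ge k}\alpha_lP_{m_{n_l}}\eta\Big).$$
Since $\beta_{k+1}/\beta_k=1/(k+1)$, it follows that
$$\|j-H_kj\|\le\frac2{k+1}. \tag{5.2}$$

**Step 2: every admissible pair $(x,y)$ in $\mathcal P_\mu$ satisfies $y=x^{-1}$.** Let $b=y_i-x_i^{-1}\ge0$, computed in $\mathcal P_\mu$. By (J),
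$$0\le j(b)\le j(y_i)-j(x_i)^{-1}.$$
The pair $(j(x),j(y))$ is admissible in $\hat{\mathcal C}$. For $k\ge i$, (5.1) and (5.2) therefore give
$$\varphi_i(j(b))\le\varphi_iH_k\big(j(y_i)-j(x_i)^{-1}\big)+\frac{2\|b\|}{k+1}\le\frac1k+\frac{2\|b\|}{k+1}.$$
Let $k\to\infty$. Since $\varphi_i$ is faithful, $b=0$.

**Step 3: uniqueness and embedding.** Let $a$ and $a'$ be optimal in $\mathcal P_\mu$. Apply Step 2 to the midpoint of $(a,a^{-1})$ and $(a',a'^{-1})$:
$$\tfrac12(a_i^{-1}+a_i'^{-1})=2(a_i+a_i')^{-1}.$$
For $c=a_i^{-1/2}a_i'a_i^{-1/2}$, this says $(1+c)^2=4c$. So $c=1$, and $a=a'$.

There is a $\mathcal C$-map $\Lambda:\mathcal U\to\mathcal P_\mu$, for instance $\mathbb E_\mu\Theta_\phi$. For any such map, $(\Lambda(\rho_i),\Lambda(\rho_i^{-1}))$ is admissible. By Step 2 and (J), $\Lambda$ is a homomorphism, and it sends $\rho$ to the unique optimal family of $\mathcal P_\mu$. Thus:

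$$\text{there is exactly one $\mathcal C$-map }\Lambda:\mathcal U\to\mathcal P_\mu,\text{ and it is a homomorphism.} \tag{5.3}$$

Since $\mathcal U$ is simple, $\Lambda$ is injective. It identifies $\mathcal U$ with the subextension $\mathcal U_w$ in the statement. By Proposition 4.4, only density remains to be proved.

**Step 4: density.** Let $\omega=\omega_l$, let $k\ge l$, and put $\delta_k=2\|\omega\|/(k+1)$. By (5.2), and by (5.1) applied to the $\mathcal C$-map $j\Lambda$,
$$\|\omega j\|\le\|\omega H_k\|+\delta_k\le\|\omega H_kj\Lambda\|+\tfrac1k+\delta_k\le\|\omega j\Lambda\|+\tfrac1k+2\delta_k .$$
Hence $\|\omega j\|=\|\omega j\Lambda\|$. By norm density, this holds for every normal functional $\omega$ on every $\hat{\mathcal C}(U)$.

A normal functional that vanishes on $j\Lambda(\mathcal U(U))$ therefore vanishes on $j(\mathcal P_\mu(U))$. By Hahn–Banach, $\Lambda(\mathcal U(U))$ is weak\*-dense in $\mathcal P_\mu(U)$. Taking corners for $U\oplus V$ gives density in $\mathcal P_\mu(U,V)$. ∎

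## 6. When the unit is simple

The next proposition transfers information from the fusion ring to the category.

**Proposition 6.1.** *Let $d'$ be any dimension function on the fusion ring of $\mathcal C$. Every $d'$-invariant mean $m$ is $d$-invariant.*

*Proof.* Put $\kappa=d'/d$. For $r\in I$ and $\eta\in\hat{\mathcal C}(U)$ define
$$P'_r(\eta)_s=\frac1{d'(r)\kappa(s)}(\operatorname{Tr}_r\otimes\iota)\big((\kappa_{r\otimes s}\otimes\iota_U)\,\eta_{r\otimes s}\big)\qquad(s\in I).$$
For $f\in\hat{\mathcal C}(\mathbf 1)$ this reads
$$P_r'(f)(s)=\sum_tN_{rs}^t\frac{d'(t)}{d'(r)d'(s)}f(t)=(Q_s^{d'}f)(r). \tag{6.1}$$
Taking $f=1$ shows that $P'_r$ is unital on every $\hat{\mathcal C}(U)$. It is completely positive, because $\kappa_{r\otimes s}\otimes\iota_U$ is positive and commutes with $\eta_{r\otimes s}$ by naturality. Also $\mathsf r_UP_r'=P_r'\mathsf r_U$, since $\mathsf r_U(\eta)_X=(\iota_X\otimes\operatorname{Tr}_U)(\eta_X)$.

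Fix $U\ne0$ and let $b=\rho_U^{d'}$, as defined in §4. We claim that
$$P'_r\big(b\,(\iota_U\otimes f)\big)=b\,(\iota_U\otimes P'_rf)\qquad(f\in\ell^\infty(I)). \tag{6.2}$$
Indeed, the $s$-component of the left side is
$$d'(r)^{-1}\kappa(s)^{-1}(\operatorname{Tr}_r\otimes\iota)\big((\kappa f)_{r\otimes s\otimes U}\big).$$
By naturality it acts on each copy of $t$ in $s\otimes U$ by the scalar $\kappa(t)\kappa(s)^{-1}P_r'(f)(t)$. So does the $s$-component of the right side.

Now average over $r$. Put
$$\Phi(\eta)_s=m\big(r\mapsto P'_r(\eta)_s\big),$$
which makes sense because $\mathcal C(s\otimes U)$ is finite-dimensional. This defines a unital completely positive map on $\hat{\mathcal C}(U)$. By (6.1), (6.2) and the $d'$-invariance of $m$,
$$\mathsf r_U(\Phi(\eta))=m(\mathsf r_U(\eta))1,\qquad\Phi\big(b\,(\iota_U\otimes f)\big)=m(f)\,b. \tag{6.3}$$
So $\Phi(b)=b$, and $\psi=m\circ\mathsf r_U$ satisfies $\psi\Phi=\psi$.

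By (2.4), $\psi$ is a positive trace. Let $\pi$ be the quotient map by the ideal $\{x:\psi(x^*x)=0\}$ of the C\*-algebra $\hat{\mathcal C}(U)$. The element $\Phi(b^2)-b^2$ is positive by the Schwarz inequality, and $\psi$ vanishes on it. Hence $\pi\Phi(b^2)=\pi\Phi(b)^2$, so $b$ is in the multiplicative domain of $\pi\Phi$.

Since $b$ is invertible, (6.3) now gives $\pi\Phi(\iota_U\otimes f)=m(f)1$. As $\psi$ factors through $\pi$,
$$d(U)\,m(Q^d_Uf)=\psi(\iota_U\otimes f)=\psi\Phi(\iota_U\otimes f)=d(U)\,m(f).\qquad∎$$

### Proof of Theorem C

We use the result of [HY] that (a) is equivalent to the existence of an ergodic measure.

**(a)⇒(b), for every $w$.** Let $\nu$ be ergodic. Then $\mathcal P_\nu$ is simple, and it contains the optimal family $\mathbb E_\nu\Theta_\phi(\rho)$. Theorem B gives a homomorphism $\Lambda_\nu:\mathcal U_w\to\mathcal P_\nu$, which is injective because $\mathcal U_w$ is simple. So $\mathcal U_w(\mathbf 1)=\mathbb C$.

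**(b), for some $w$, ⇒(a).** By density, the measure $\mu$ of Theorem B is ergodic.

**(a)⇒(c).** Apply Theorem A to an ergodic measure.

**(c)⇒(d).** The intrinsic dimension in a category with simple unit is additive, multiplicative and invariant under duality [LR].

**(d)⇒(e).** This is due to Hiai and Izumi [HI, Proposition 4.2]; we include an argument. Let $d'(U)=\|\Gamma_U\|$. For every weight,
$$\lambda=2\sum_iw_id'(U_i). \tag{6.4}$$
For finite integer combinations this is additivity of $d'$. The general case follows by homogeneity and norm continuity.

Take a weight whose objects are all the simple objects. By (6.4) and Lemma 4.1, $\langle\Gamma_U\xi_n,\xi_n\rangle\to d'(U)$ for each simple $U$. Consider the probability measures on $I\times I$ given by
$$p_n(s,t)=m_n(s)N_{sU}^t\frac{d'(t)}{d'(s)d'(U)},\qquad q_n(s,t)=m_n(t)N_{sU}^t\frac{d'(s)}{d'(t)d'(U)}.$$
We have $\sum\sqrt{p_nq_n}=\langle\Gamma_U\xi_n,\xi_n\rangle/d'(U)\to1$, so $\|p_n-q_n\|_1\to0$. Their second marginals are $m_n\circ Q_U^{d'}$ and $m_n$. Hence every weak\* cluster point of $(m_n)$ is a $d'$-invariant mean.

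**(e)⇒(a).** This is Proposition 6.1.

Finally, assume these conditions and let $\nu$ be ergodic. We show that $\Lambda_\nu$ is surjective. A rigid C\*-tensor category with simple unit has finite-dimensional morphism spaces [LR]. So density gives $\mathcal U_w=\mathcal P_\mu$ for the measure $\mu$ of Theorem B.

Both $j_\nu\Lambda_\nu\mathbb E_\mu j_\nu$ and $j_\nu$ are then $\mathcal C$-maps $\mathcal P_\nu\to\hat{\mathcal C}$. Since $\mathcal P_\nu(\mathbf 1)$ has only one state, they coincide by Lemma 2.2. Thus $\Lambda_\nu\mathbb E_\mu j_\nu$ is the identity, and $\Lambda_\nu$ is surjective. ∎

**Remark 6.2.** Let $\nu$ be ergodic and let $\mathcal A$ be an extension as in (c). By (6.4), the standard solutions in $\mathcal A$ give an optimal family. Theorem B(3) then gives a unique homomorphism $\mathcal P_\nu\cong\mathcal U_w\to\mathcal A$. Together with Theorem A, this recovers [NY, Theorems 4.1 and 5.1].

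## 7. The case of groups

Let $G$ be a countable group and $\mathcal C$ the category of finite-dimensional $G$-graded Hilbert spaces. The theorem of [NY] applies to $\mathcal C$ only when $G$ is amenable. Theorem B gives the following statement for all $G$. For amenable $G$ the space $X$ is a point, and the statement is the theorem of Kaimanovich–Vershik and Rosenblatt.

**Corollary 7.1.** *Every countable group $G$ has a symmetric, fully supported probability measure $\mu$ and a minimal, strongly proximal action on a compact metrizable space $X$ with the following property. The space $X$ carries a unique $\mu$-stationary probability measure $\phi$, and $(X,\phi)$ is the Poisson boundary of $(G,\mu)$.*

*Proof.* Choose any weight $w$, and take $\mu$ from Theorem B. The C\*-algebra $\mathcal U_w(\mathbf 1)$ is commutative and separable, so it equals $C(X)$ with $X$ compact and metrizable. The group acts by $g\cdot f=\iota_g\otimes f\otimes\iota_{g^{-1}}$, and $\Theta_\phi(f)(g)=\phi(g\cdot f)$ is the usual Poisson transform.

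By Corollary 4.3, $\Theta_\phi$ is isometric for every probability measure $\phi$ on $X$. Applying this to functions that peak at a point shows that the orbit closure of $\phi$ contains every point mass. So the action is minimal and strongly proximal.

Stationary measures exist by compactness. If $\phi$ is stationary, then $P_\mu\Theta_\phi=\Theta_\phi$ by Lemma 2.2, so $\Theta_\phi=j_\mu\Lambda$ by (5.3). Thus $\phi$ is unique. Its Poisson transform is a $*$-homomorphism onto a weak\*-dense subalgebra of the algebra $\mathcal P_\mu(\mathbf 1)$ of bounded harmonic functions. It carries $\phi$ to evaluation at the identity, which is a faithful normal state. It therefore extends to an isomorphism $L^\infty(X,\phi)\cong\mathcal P_\mu(\mathbf 1)$. ∎

**Example 7.2.** Let $G$ be free of rank $k\ge2$, with standard symmetric generating set $S$. Let $w$ consist of $U=\bigoplus_{g\in S}g$, and put $q=2k-1$. In every extension with simple unit, $U$ has dimension $2k$, whereas $\|\Gamma_U\|=2\sqrt q$ by [Ke].

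The boundary $\partial G$ of infinite reduced words defines an extension $\mathcal A$. Its morphism spaces are $\mathcal A(g,h)=\delta_{g,h}C(\partial G)$, and $f\otimes f'=f\,(g\cdot f')$ for $f\in\mathcal A(g)$. It is simple because the action on $\partial G$ is minimal.

For $g\in S$, let $a_g(x)=q^{1/2}$ if $x$ begins with $g$, and $a_g(x)=q^{-1/2}$ otherwise. Then $a_g(gx)^{-1}=a_{g^{-1}}(x)$. So $a=\bigoplus_ga_g$ satisfies
$$\mathsf r_U(a)=\mathsf l_U(a^{-1})=\sum_{g\in S}a_g=2\sqrt q .$$
Thus $a$ is optimal. The translates of the $a_g$ separate points, so $\mathcal A=\mathcal C[a]$, and Theorem B gives $\mathcal U_w\cong\mathcal A$. The universal property therefore recovers the Gromov boundary.

Each point of $\partial G$ gives a different homomorphism $\mathcal U_w\to\hat{\mathcal C}$. Hence simplicity of the target cannot be dropped from Theorem B(3).

## References

[Ch] M.-D. Choi, *A Schwarz inequality for positive linear maps on C\*-algebras*, Illinois J. Math. 18 (1974), 565–574.

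[HHN] E. Habbestad, L. Hataishi, S. Neshveyev, *Noncommutative Poisson boundaries and Furstenberg–Hamana boundaries of Drinfeld doubles*, J. Math. Pures Appl. 159 (2022); arXiv:2105.03175.

[HI] F. Hiai, M. Izumi, *Amenability and strong amenability for fusion algebras with applications to subfactor theory*, Internat. J. Math. 9 (1998), 669–722.

[HY] T. Hayashi, S. Yamagami, *Amenable tensor categories and their realizations as AFD bimodules*, J. Funct. Anal. 172 (2000), 19–75.

[Iz] M. Izumi, *Non-commutative Poisson boundaries and compact quantum group actions*, Adv. Math. 169 (2002), 1–57.

[Ke] H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959), 336–354.

[KV] V. A. Kaimanovich, A. M. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. 11 (1983), 457–490.

[LR] R. Longo, J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997), 103–159.

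[NY] S. Neshveyev, M. Yamashita, *Poisson boundaries of monoidal categories*, Ann. Sci. Éc. Norm. Supér. (4) 50 (2017), 927–972; arXiv:1405.6572.

[Ro] J. Rosenblatt, *Ergodic and mixing random walks on locally compact groups*, Math. Ann. 257 (1981), 31–42.

[SS] E. Sayag, Y. Shalom, *Entropy, ultralimits and the Poisson boundary*, Groups Geom. Dyn. 19 (2025), 525–565.
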